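# A short proof of the Nie–Seppi theorem on surfaces of constant affine Gaussian curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie and Seppi solved a planar Monge–Ampère problem with lower semicontinuous, possibly infinite, boundary values and a gradient blow-up condition. They deduced that, under an exterior circle condition, proper regular domains in affine 3-space are foliated by surfaces of constant affine Gaussian curvature. We give a short proof of these results. The two hard points, gradient blow-up and uniqueness, each reduce to estimating the area of a gradient image. The proof also yields a necessary and sufficient condition that replaces the exterior circle condition.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded convex domain. Let $w=w_\Omega$ be its Cheng–Yau function, the convex solution of $\det D^2w=w^{-4}$ that vanishes on $\partial\Omega$. We say that $\Omega$ has an *exterior circle* at $p\in\partial\Omega$ if some disc containing $\Omega$ has $p$ on its boundary.

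A *closed convex function* is a lower semicontinuous convex function $u:\mathbb R^2\to\mathbb R\cup\{+\infty\}$ with $\operatorname{dom}u=\{u<\infty\}$ nonempty. Fix $s>0$. By a *solution of* (E) we mean a closed convex function $u$ such that $U=\operatorname{int}\operatorname{dom}u$ is nonempty and contained in $\Omega$, $u$ is smooth in $U$, and
$$\det D^2u=s^2w^{-4}\quad\text{in }U.\tag{E}$$

**Theorem 1** ([NS, Theorem A]). *Suppose that $\Omega$ has an exterior circle at every boundary point. Let $\varphi:\partial\Omega\to\mathbb R\cup\{+\infty\}$ be lower semicontinuous and finite at three or more points. Then there is exactly one solution $u$ of* (E) *such that*
$$u=\varphi\ \text{ on }\partial\Omega,\qquad |Du(x)|\to\infty\ \text{ as }x\to\partial U.\tag{B}$$
*Moreover, $\operatorname{dom}u$ is the convex hull of $\operatorname{dom}\varphi$.*

The geometric form is as follows; the terms are defined in Section 5.

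**Theorem 2** ([NS, Theorems B and D, Corollary C]). *Let $C\subset\mathbb R^3$ be a proper convex cone such that $\mathbb P(C^*)$ has an exterior circle at every boundary point.*

*For each $k>0$, every proper $C$-regular domain $\mathcal D$ is generated by exactly one complete affine $(C,k)$-surface $\Sigma_k$. This surface lies in $\mathcal D$ and is asymptotic to $\partial\mathcal D$. Every complete affine $(C,k)$-surface arises in this way.*

*The surfaces $\Sigma_k$ foliate $\mathcal D$, and the function equal to $\log k$ on $\Sigma_k$ is convex.*

### Previous proofs

Li, Simon and Chen [LSC] treated smooth data. For the disc, Theorem 1 is due to Bonsante, Seppi and Smillie [BSS], who used a barrier built from harmonic maps. Beyond classical theory, the general proof in [NS] rests on four ingredients.

1. At points of $\partial\Omega$, blow-up is proved with the barrier $x_1(-\log x_1)^{1/2}(x_2^2/x_1^2-1)$, on a region where this function is convex [NS, §8.2].
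2. On the edges of $U$, blow-up is proved by a separate scaling argument for auxiliary Dirichlet problems on triangles [NS, §8.2].
3. Uniqueness uses a generalized comparison principle from [BSS], which takes boundary slopes into account [NS, §6].
4. To apply that principle, $w_G$ is shown to be continuous under outer approximation of the domain $G$. This uses the Ţiţeica affine sphere [NS, §7.3].

Recently Nie [N] generalized the results in items 1 and 2 to all dimensions. His proof uses rescaling limits and weak convergence of Monge–Ampère measures in place of barriers.

### What is new

Our proof of Theorem 1 uses none of these four ingredients, and no rescaling limits.

- **Points of $\partial\Omega$.** A convex function with a supporting plane at $p$ has bounded gradient on a triangle with vertex $p$. That triangle therefore has finite Monge–Ampère mass. But $w^{-4}\ge \mathrm{const}\cdot|x-p|^{-2}$ is not integrable on it.
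- **Edges.** These need no analysis. A supporting plane at a point of an edge also supports the solution at a point of $\partial\Omega$. (This property of supporting planes is also noted in [N, §2.1].)
- **Uniqueness.** The set where the required lower bound could fail has finite mass, even if it reaches $\partial U$. So Aleksandrov's classical inclusion of gradient images applies to it directly.

We keep the standard construction of the solution by exhaustion, as in [BSS] and [NS].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 recovers the refinement [NS, Theorem A′] for arbitrary convex domains. It also characterizes the domains on which the problem is always solvable (Theorem 4), which to our knowledge is new. Section 5 proves Theorem 2. No result of [NS], [BSS] or [N] is used.

## 2. Preliminaries

We quote two classical results on the Monge–Ampère equation. Both are also used in [NS], and the first is needed to state the problem.

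**(T1)** (Cheng–Yau [CY].) Every bounded convex domain $G\subset\mathbb R^2$ carries a unique convex function $w_G\in C(\overline G)\cap C^\infty(G)$ with $w_G<0$ and $\det D^2w_G=w_G^{-4}$ in $G$, and $w_G=0$ on $\partial G$.

**(T2)** Let $f$ be smooth and positive on a bounded convex domain $G\subset\mathbb R^2$. A locally uniform limit of smooth convex solutions of $\det D^2u=f$ is a smooth solution. If $G$ is strictly convex and $f$ is bounded, there is a convex solution in $C(\overline G)\cap C^\infty(G)$ with any prescribed continuous boundary values.

Statement (T2) combines existence and stability of Aleksandrov solutions [G, Theorem 1.6.2, Lemma 1.2.3] with their interior smoothness in the plane [TW, Theorem 3.1, Remark 3.2]. By the same regularity result, nothing is lost by requiring smoothness in (E).

Write $|E|$ for the area of a set $E$. If $u$ is smooth on a convex domain and $D^2u>0$, then $Du$ is injective. Hence, for open $E$,
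$$|Du(E)|=\int_E\det D^2u.\tag{1}$$

A closed convex function $u$ is the supremum of its affine minorants. It also satisfies $u(p)=\lim_{t\downarrow0}u(p+t(z-p))$ for all $p$ and all $z\in\operatorname{dom}u$ [R, Theorem 12.1, Corollary 7.5.1]. So an inequality between closed convex functions that are finite on a convex domain extends to the closure of that domain.

An affine function $a$ *supports* $u$ at $p$ if $a\le u$ and $a(p)=u(p)$. If no affine function supports $u$ at $p$, we say that $u$ has *infinite slope* at $p$.

The next two lemmas are standard; we include their proofs.

**Lemma 1** (comparison). *Let $u,v$ be smooth convex functions on a bounded convex domain $G$, with $\liminf_{x\to\partial G}(u-v)\ge0$. If $\det D^2u\le\det D^2v$ wherever $u<v$, then $u\ge v$.*

*Proof.* Suppose not, and let $G\subset B(0,R)$. For small $\varepsilon>0$, the function $u-v+\varepsilon(R^2-|x|^2)$ has a negative interior minimum. At that point $u<v$ and $D^2u\ge D^2v+2\varepsilon I$, a contradiction. ∎

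Applying Lemma 1 to $w_G$ and $w_{G'}$ gives
$$G\subset G'\quad\Longrightarrow\quad w_{G'}\le w_G<0\ \text{ and }\ \det D^2w_G\ge w_{G'}^{-4}\ \text{ in }G.\tag{2}$$

Call $\varphi:\partial\Omega\to\mathbb R\cup\{+\infty\}$ *admissible* if it is lower semicontinuous, it is convex on every segment in $\partial\Omega$, and
$$V:=\operatorname{int}\operatorname{conv}\operatorname{dom}\varphi\ne\emptyset .$$
In Theorem 1 the domain $\Omega$ is strictly convex, so $\varphi$ is admissible. Define
$$\bar\varphi=\sup\{a:\ a\text{ affine},\ a\le\varphi\text{ on }\partial\Omega\}.$$
Every closed convex function equal to $\varphi$ on $\partial\Omega$ is at most $\bar\varphi$.

**Lemma 2** (envelope). *Let $\varphi$ be admissible. Then $\operatorname{dom}\bar\varphi=\operatorname{conv}\operatorname{dom}\varphi$, and $\bar\varphi=\varphi$ on $\partial\Omega$. If $a$ supports $\bar\varphi$ at $x$, then $x$ is a convex combination, with positive weights, of points $p_j\in\partial\Omega$ at which $a=\varphi$.*

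*Proof.* Adding a constant, assume $\varphi\ge0$. Let $\psi(x)$ be the infimum of $\sum t_j\varphi(p_j)$ over all convex combinations $x=\sum t_jp_j$ of points of $\partial\Omega$, with $0\cdot\infty=0$. Then $\psi$ is the largest convex function that is at most $\varphi$ on $\partial\Omega$, and $\operatorname{dom}\psi=\operatorname{conv}\operatorname{dom}\varphi$.

By Carathéodory's theorem three points suffice [R, Corollary 17.1.5]. The sum is then a lower semicontinuous function on a compact set of parameters. So the infimum is attained when finite, and $\psi$ is lower semicontinuous. Hence $\psi=\bar\varphi$.

Take an optimal combination for $x$ and discard zero weights. If $x\in\partial\Omega$, the $p_j$ lie on a supporting line of $\Omega$ at $x$, so convexity on segments gives $\psi(x)=\varphi(x)$. If $a$ supports $\bar\varphi$ at $x$, then $\sum t_j(\varphi-a)(p_j)=0$, and every term is nonnegative. ∎

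## 3. Proof of Theorem 1

Gradient blow-up will come from the following observation.

**Lemma 3.** *Let $u$ be a closed convex function, differentiable in $U=\operatorname{int}\operatorname{dom}u\neq\emptyset$. For $p\in\partial U$, the following are equivalent:*

- (a) *$|Du(x)|$ does not tend to $\infty$ as $x\to p$;*
- (b) *some affine function supports $u$ at $p$;*
- (c) *$Du$ is bounded on some open triangle $T\subset U$ with vertex $p$.*

*Proof.* (a)⇒(b). Take $x_i\to p$ with $Du(x_i)\to y$. In the inequality $u(z)\ge u(x_i)+Du(x_i)\cdot(z-x_i)$, let $i\to\infty$. Lower semicontinuity gives $u(z)\ge u(p)+y\cdot(z-p)$ for all $z$.

(b)⇒(c). We may assume $p=0$ and $u\ge0=u(0)$. Choose a closed disc $\overline B(z,2r)\subset U$, and let $M$ be the maximum of $u$ on it. For $0<t\le1$, convexity gives $0\le u\le tM$ on $B(tz,2tr)\subset U$. Hence $|Du|\le tM/(tr)=M/r$ on $B(tz,tr)$. The union of these discs contains an open triangle with vertex $0$.

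(c)⇒(a) is clear. ∎

Thus the blow-up condition in (B) says that $u$ has infinite slope at every point of $\partial U$. Steps 1 and 3 below hold for every bounded convex $\Omega$ and every admissible $\varphi$.

### Step 1. Construction

*There is a solution $u_s$ of* (E) *such that*
$$\bar\varphi+sw_V\le u_s\le\bar\varphi\ \text{ in }V,\qquad u_s=\bar\varphi\ \text{ outside }V.\tag{3}$$

Exhaust $V$ by the strictly convex domains $V_i=\{w_V<-1/i\}$, for $i$ large. By (T2) there are convex functions $v_i$ with $\det D^2v_i=s^2w^{-4}$ in $V_i$ and $v_i=\bar\varphi$ on $\partial V_i$.

For each affine $a\le\bar\varphi$, Lemma 1 and (2) give $v_i\ge a+sw_V$. Hence $v_i\ge\bar\varphi+sw_V$.

Next let $b$ be an affine function tangent to $v_i$. The convex set $\{b>\bar\varphi\}$ misses $\partial V_i$. If it met $V_i$, it would lie in $V_i$. Then $b\le\varphi$ on $\partial\Omega$, so $b\le\bar\varphi$ everywhere, which is absurd. Hence $v_i\le\bar\varphi$.

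The convex functions $v_i$ are thus locally uniformly bounded, and a subsequence converges locally uniformly in $V$. By (T2) the limit is smooth and satisfies the equation. Let $u_s$ be its closed convex extension, equal to $+\infty$ outside $\overline V$. The two bounds extend to $\overline V$, and $w_V=0$ on $\partial V$. This gives (3).

By Lemma 2, $u_s=\varphi$ on $\partial\Omega$ and $\operatorname{dom}u_s=\operatorname{conv}\operatorname{dom}\varphi$.

### Step 2. Gradient blow-up

Let $p\in\partial\Omega$, and let $B=B(o,R)$ contain $\Omega$ with $p\in\partial B$. Direct computation gives $w_B=-R^{-1/3}\sqrt{R^2-|x-o|^2}$. By (2),
$$w(x)^2\le w_B(x)^2\le2R^{1/3}|x-p|.$$
Since $|x-p|^{-2}$ is not integrable on any sector with vertex $p$, we get
$$\int_Tw^{-4}=\infty\quad\text{for every open triangle }T\subset\Omega\text{ with vertex }p.\tag{4}$$

Now suppose that an affine function $a$ supports $u_s$ at a point of $\partial V$. By (3), it supports $\bar\varphi$ there. By Lemma 2, it supports $u_s$ at some $p\in\partial\Omega$. By Lemma 3, $Du_s$ is bounded on a triangle $T\subset V$ with vertex $p$. Then
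$$s^2\int_Tw^{-4}=|Du_s(T)|<\infty,$$
contrary to (4). So $u_s$ satisfies (B).

### Step 3. Uniqueness

*Let $u$ be a solution of* (E) *with infinite slope at every point of $\partial U\cap\Omega$. If $a$ is affine and $a<u$ on $\partial\Omega$, then*
$$u\ge a+sw_U\quad\text{in }U.\tag{5}$$

Fix $\sigma>s$, and put $v=a+\sigma w_U$ and $E=\{x\in U:u(x)<v(x)\}$. The open set $E$ lies in $\{u\le a\}$, which is a compact subset of $\Omega$. Hence $\int_Ew^{-4}<\infty$.

Given $x\in E$, let $b$ be the affine function tangent to $v$ at $x$. The function $u-b$ is negative at $x$, and attains its minimum at some $x'\in\overline U$. Thus
$$u(x')<b(x')\le v(x')\le a(x'),$$
so $x'\in\Omega$. The function $b+\min(u-b)$ supports $u$ at $x'$, so $x'\notin\partial U$. Therefore $x'\in E$ and $Du(x')=Dv(x)$.

We have shown that $Dv(E)\subset Du(E)$. By (1) and (2),
$$\sigma^2\int_Ew^{-4}\le|Dv(E)|\le|Du(E)|=s^2\int_Ew^{-4}<\infty .$$
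So $E$ is empty. Letting $\sigma\downarrow s$ proves (5).

Suppose in addition that $u=\varphi$ on $\partial\Omega$. Then $u\le\bar\varphi$, so $V\subset U$. Taking the supremum over $a$ in (5) gives $\bar\varphi+sw_U\le u$ in $U$. Thus $\bar\varphi$ is finite on $U$, and $U=V$.

Comparing with (3), we find $|u-u_s|\le s|w_V|$ in $V$, and this tends to $0$ at $\partial V$. Lemma 1 gives $u=u_s$ in $V$, and hence everywhere. This proves Theorem 1. ∎

## 4. Arbitrary convex domains

In this section $\Omega$ is any bounded convex domain.

**Theorem 3** (cf. [NS, Theorem A′]). *Let $\varphi$ be admissible, let $u_s$ be as in Step 1, and let $u$ be a solution of* (E) *with $u=\varphi$ on $\partial\Omega$.*

- (a) *If $\Omega$ has an exterior circle at $p\in\partial U\cap\partial\Omega$, then $u$ has infinite slope at $p$.*
- (b) *The following are equivalent:*
  - (i) *$u$ has infinite slope at every point of $\partial U\cap\Omega$;*
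  - (ii) *$\bar\varphi(x)-u(x)\to0$ as $x\in U$ tends to $\partial U$;*
  - (iii) *$u=u_s$.*
- (c) *For $x\in V$, the function $s\mapsto u_s(x)$ is concave on $(0,\infty)$ and decreases strictly from $\bar\varphi(x)$ to $-\infty$.*

Together with (3), this contains all of [NS, Theorem A′]. Infinite slope is equivalent to their "infinite inner derivatives" by [R, Theorem 23.3]. Their parameter $t$ is given by $s=e^{-t/2}$, and a decreasing concave function of $e^{-t/2}$ is an increasing concave function of $t$.

*Proof.* Part (a) follows from Lemma 3, (1) and (4).

(b) Step 3 gives (i)⇒(iii), and (3) gives (iii)⇒(ii). If (ii) holds, then $\bar\varphi$ is finite on $U$ outside a compact subset, and hence on all of $U$ by convexity. So $U=V$, and Lemma 1 gives (iii).

It remains to prove (iii)⇒(i) without exterior circles. We use the classical area argument for strict convexity in the plane, which goes back to Aleksandrov; see also [M].

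Suppose that $a$ supports $u=u_s$ at a point of $\partial V\cap\Omega$, which we take as origin. Choose the axes so that $V\subset\{x_2>0\}$. By Lemma 2, $u=a$ on a segment $I=[-3\delta,3\delta]\times\{0\}$ with $\delta>0$.

Subtract $a$ from $u$, and then subtract $mx_2$, where $m=\inf_V(u/x_2)$. Now $u\ge0$, $u=0$ on $I$, and for each $\varepsilon>0$ there is $z\in V$ with $u(z)\le\varepsilon z_2$. By convexity, $0\le u\le\varepsilon x_2$ on the triangle spanned by $I$ and $z$.

For small $t>0$, this triangle contains $[-2\delta,2\delta]\times[0,2t]$. On $Q=(-\delta,\delta)\times(0,t)$, convexity therefore gives $|\partial_1u|\le\varepsilon t/\delta$ and $0\le\partial_2u\le2\varepsilon$. By (1),
$$2\delta t\,s^2(\max|w|)^{-4}\le|Du(Q)|\le4\varepsilon^2t/\delta .$$
This is false for small $\varepsilon$.

(c) Let $s=(1-\theta)s_0+\theta s_1$ and $v=(1-\theta)u_{s_0}+\theta u_{s_1}$, with $0\le\theta\le1$. Since $\sqrt{\det}$ is concave on positive definite $2\times2$ matrices, $\det D^2v\ge s^2w^{-4}$. By (3) and Lemma 1, $u_s\ge v$. This is the concavity.

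By (3), $u_s(x)\to\bar\varphi(x)$ as $s\to0$. Also $u_s(x)<\bar\varphi(x)$. Otherwise the tangent function at $x$ would support $\bar\varphi$, and by Lemma 2, $u_s$ would be affine on a segment from $x$ to $\partial\Omega$. This contradicts (E).

Finally, a concave function on $(0,\infty)$ that stays strictly below its finite limit at $0$ decreases strictly to $-\infty$. ∎

The next result shows that (4) is exactly the right hypothesis. Its test data are the triangular ones of [NS, Proposition E].

**Theorem 4.** *The problem* (E), (B) *is solvable for every admissible $\varphi$ if and only if* (4) *holds at every $p\in\partial\Omega$.*

*Proof.* Section 3 used exterior circles only to obtain admissibility and (4). This proves sufficiency.

Conversely, let $T\subset\Omega$ be an open triangle with vertex $p\in\partial\Omega$, and take $p=0$. Choose two distinct rays from $0$ through $T$, leaving $\Omega$ at $q_1$ and $q_2$. Let $\Delta$ be the open triangle with vertices $0,q_1,q_2$. Put $\varphi=0$ on $\overline\Delta\cap\partial\Omega$ and $\varphi=+\infty$ elsewhere. This $\varphi$ is admissible.

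By Step 3 the solution is $u=u_s$. So $\operatorname{dom}u=\overline\Delta$, $u(0)=0$, and $u\ge-M$ for some $M>0$. Choose $0<\varepsilon<1$ with $\varepsilon\Delta\subset T$, and put
$$Y=\{y:\ y\cdot q_j<-M/\varepsilon\ \text{ for }j=1,2\}.$$

Let $y\in Y$. Since $u$ has infinite slope on $\partial\Delta$, the function $u(x)-y\cdot x$ attains its minimum at some $x\in\Delta$, and there $Du(x)=y$. Comparing with the value at $0$ gives $y\cdot x\ge u(x)\ge-M$. This forces $x\in\varepsilon\Delta$. Hence
$$s^2\int_Tw^{-4}\ge|Du(\varepsilon\Delta)|\ge|Y|=\infty.\qquad∎$$

## 5. Proof of Theorem 2

### Definitions

A convex open set is *proper* if it is nonempty and contains no line. In suitable unimodular linear coordinates $(y,\eta)\in\mathbb R^2\times\mathbb R$, a proper convex cone has the form
$$C=\{\eta>\max_{x\in\overline\Omega}x\cdot y\}.$$
Here $\Omega$ is a bounded convex domain, the picture of $\mathbb P(C^*)$ in an affine chart.

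Having an exterior circle at $p$ does not depend on the chart. Indeed, it means that $\ell(x)\ge|x-p|^2$ on $\Omega$ for some affine $\ell$ vanishing at $p$. A projective change of chart is bi-Lipschitz on $\overline\Omega$ and multiplies $\ell$ by a positive continuous factor.

A half-space $\{\eta>p\cdot y-\xi\}$ is *$C$-null* if $p\in\partial\Omega$. A *$C$-regular domain* is the interior of the intersection of the closures of a family of $C$-null half-spaces. A set *generates* the domain obtained from all $C$-null half-spaces containing it.

For a smooth function $v$, put
$$F_v(x)=\big(Dv(x),\ x\cdot Dv(x)-v(x)\big).$$
The Cheng–Yau affine sphere of $C$ is $\Sigma_C=F_w(\Omega)$; see [CY, L].

The *affine normal* of a smooth locally strongly convex surface is the unique transversal field $N$ with the following properties. It points to the convex side, $dN$ is tangent to the surface, and $\det(\cdot,\cdot,N)$ is the area form of the second fundamental form relative to $N$.

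An *affine $(C,k)$-surface* is such a surface for which $\det dN=k$ and $N$ takes values in $\lambda\Sigma_C$ for some $\lambda>0$. It is *complete* if it is the whole boundary of a convex domain.

### From surfaces to the equation

Write $u^*(y)=\sup_x(x\cdot y-u(x))$. The following dictionary is from [LSC] and [NS]; we include a proof.

**Lemma 4.** *Let $s=k^{-1/3}$. The complete affine $(C,k)$-surfaces are exactly the graphs of $u^*$, where $u$ is a solution of* (E) *with $|Du|\to\infty$ at $\partial U$.*

*Proof.* Let $u$ and $\omega$ be smooth, with $D^2u>0$ and $\omega<0$. Put $\nu(x)=(-x,1)$. From $\partial_iF_u=\sum_ju_{ij}(e_j,x_j)$ we see that the tangent plane of $F_u$ is $\nu^\perp$, and that
$$dF_\omega=dF_u\,(D^2u)^{-1}D^2\omega,\qquad \nu\cdot F_\omega=|\omega|,\qquad \nu\cdot\partial_{ij}F_u=u_{ij}.$$
Relative to $F_\omega$, the second fundamental form is thus $D^2u/|\omega|$, and $\det(\partial_1F_u,\partial_2F_u,F_\omega)=|\omega|\det D^2u$. It follows that the affine normal of $F_u$ is
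$$N=F_\omega\ \text{ with }\ \omega=-(\det D^2u)^{-1/4},\qquad\text{and}\qquad\det dN=\frac{\det D^2\omega}{\det D^2u}.\tag{6}$$

By Legendre duality [R, Theorem 26.5] and the inverse function theorem, $u\mapsto g=u^*$ is a bijection between the following two classes:

- closed convex $u$ with $\emptyset\neq U\subset\Omega$, smooth with $D^2u>0$ in $U$, and with $|Du|\to\infty$ at $\partial U$;
- smooth $g:\mathbb R^2\to\mathbb R$ with $D^2g>0$ and $Dg(\mathbb R^2)\subset\Omega$.

Moreover $Dg=(Du)^{-1}$, so the graph of $g$ is $F_u(U)$.

If such a $u$ solves (E), then (6) gives $\omega=s^{-1/2}w$ and $\det dN=s^{-3}=k$. So the graph of $u^*$ is a complete affine $(C,k)$-surface.

Conversely, let $\Sigma$ be a complete affine $(C,k)$-surface. For $q\in\Sigma$, write $N(q)=\lambda F_w(x)$ with $x\in\Omega$. Since $dN$ is invertible, the tangent plane $T_q\Sigma$ equals that of $\lambda\Sigma_C$ at $N(q)$, namely $\nu(x)^\perp$. Since $\nu(x)\cdot N(q)>0$, the convex side is the upper one.

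The closed convex set bounded by $\Sigma$ is therefore an intersection of upper half-spaces with slopes in the bounded set $\Omega$. So $\Sigma$ is the graph of a function $g=u^*$ in the second class, and its affine normal at $F_u(x)$ is $\lambda F_w(x)$. Pairing with $\nu$ in (6) gives $\omega=\lambda w$. Hence $\det D^2u=\lambda^{-4}w^{-4}$ and $k=\lambda^6$, which is (E). ∎

### Existence, uniqueness and classification

Assume now that $\Omega$ has an exterior circle at every boundary point. For lower semicontinuous $\varphi:\partial\Omega\to\mathbb R\cup\{+\infty\}$, put
$$h_\varphi(y)=\max_{p\in\partial\Omega}\big(p\cdot y-\varphi(p)\big),\qquad \mathcal D_\varphi=\{\eta>h_\varphi(y)\}.$$

The $C$-regular domain $\mathcal D_\varphi$ is proper exactly when $\operatorname{dom}\varphi$ has at least three points. Indeed, a nonempty intersection of at most two half-spaces contains a line, while three points of $\partial\Omega$ give linearly independent normals $(-p,1)$. In that case $h_\varphi=\bar\varphi^{\,*}$, so $\mathcal D_\varphi$ determines $\varphi=h_\varphi^*|_{\partial\Omega}$.

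Every proper $C$-regular domain has this form. It equals $\{\eta>h(y)\}$, where $h$ is a real-valued supremum of functions $p\cdot y-\xi$ with $p\in\partial\Omega$. Put $\varphi=h^*|_{\partial\Omega}$. Then $\varphi(p)\le\xi$ for each of these functions, so $h\le h_\varphi\le h^{**}=h$.

Let $u$ be as in Lemma 4. We have $u^*(y)\ge p\cdot y-\xi$ for all $y$ exactly when $\xi\ge u(p)$. So the graph of $u^*$ generates $\mathcal D_\varphi$ with $\varphi=u|_{\partial\Omega}$.

This domain is always proper. Otherwise $\operatorname{dom}\varphi$ would lie on a line $\{\ell=0\}$, and (5) would hold with $a+t\ell$ in place of $a$ for every $t\in\mathbb R$. This is impossible because $u$ is finite on $U$.

Theorem 1 and Lemma 4 now give bijections between admissible functions $\varphi$, proper $C$-regular domains and complete affine $(C,k)$-surfaces. The unique surface $\Sigma_k$ generating $\mathcal D=\mathcal D_\varphi$ is the graph of $g_s=u_s^*$, with $s=k^{-1/3}$. Its projectivized conormal image, that is, the set of slopes of its tangent planes, is $Dg_s(\mathbb R^2)=V$.

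### Asymptotics

Fix $y$ and let $x=Dg_s(y)$, so that $g_s(y)=x\cdot y-u_s(x)$. By (3),
$$0<g_s(y)-h_\varphi(y)\le s\,|w_V(x)|.\tag{7}$$
The first inequality is strict because $g_s(y)=p\cdot y-\varphi(p)$ would give an affine function supporting $u_s$ at $p\in\partial\Omega$. So $\Sigma_k\subset\mathcal D$.

Since $y=Du_s(x)$, the point $x$ tends to $\partial V$ as $|y|\to\infty$. By (7), $\Sigma_k$ is asymptotic to $\partial\mathcal D$.

### Foliation

By Theorem 3(c), the function $g_s(y)=\sup_{x\in V}(x\cdot y-u_s(x))$ is jointly convex in $(y,s)$. By (7), it exceeds $h_\varphi(y)$ and tends to $h_\varphi(y)$ as $s\to0$. Hence $s\mapsto g_s(y)$ increases strictly and continuously from $h_\varphi(y)$ to $+\infty$.

So each point $(y,\eta)\in\mathcal D$ lies on the graph of $g_s$ for exactly one value $s=\tau(y,\eta)$. The set
$$\{(y,\eta,s):0<s\le\tau(y,\eta)\}=\{(y,\eta,s):s>0,\ g_s(y)\le\eta\}$$
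is convex. Thus $\tau$ is concave, and in particular continuous. The map $(y,s)\mapsto(y,g_s(y))$ is therefore a homeomorphism from $\mathbb R^2\times(0,\infty)$ onto $\mathcal D$, and the surfaces $\Sigma_k$ foliate $\mathcal D$.

We have shown that $k^{-1/3}=\tau$ is concave on $\mathcal D$. It follows that $\log k=-3\log\tau$ is convex. ∎
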